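# Centers, medians and diameters in near-linear time for Helly graphs, and centers for graphs with convex balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give Las Vegas algorithms with running time $O(m\log^2 n)$ for the diameter, a weighted center and a weighted median of a Helly graph or a bipartite Helly graph. We obtain the same bound for a weighted center of any graph with convex balls, and hence of any bridged graph. The previous bounds were $m\sqrt n$ or worse. We also find a central vertex of an $\alpha_1$-metric graph in deterministic linear time.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, $m$ edges and distance function $d$. Given weights $\pi:V\to\mathbb R_{\ge0}$, a *weighted center* is a vertex minimizing
$$r_\pi(v)=\max_x\pi(x)\,d(v,x),$$
and a *weighted median* is a vertex minimizing $\sum_x\pi(x)\,d(v,x)$. For $\pi\equiv1$, the value $r_\pi(v)$ is the eccentricity $\operatorname{ecc}(v)$. Its minimum is the radius, its maximum is the diameter, and its minimizers are the central vertices. Under standard conjectures, none of these problems has a truly subquadratic algorithm on general sparse graphs [1, 18].

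We consider three of the main classes of metric graph theory. Each has unbounded Gromov hyperbolicity.

- $G$ is **Helly** if every family of pairwise intersecting balls has a common vertex. Every graph embeds isometrically in a Helly graph.
- $G$ is **bipartite Helly** if it is bipartite and the same property holds for *half-balls*, the intersections of balls with colour classes.
- $G$ is a **CB-graph** if its balls are convex, that is, each ball contains every shortest path between two of its vertices. This class contains the chordal, bridged, weakly bridged, $\frac12$-hyperbolic and $\alpha_1$-metric graphs.

### Previous results

To our knowledge, the best known bounds are the following.

| Class | Problem | Time |
|---|---|---|
| Helly | diameter | $O(m\sqrt n)$ [8], after $\tilde O(m\sqrt n)$ [14] |
| Helly | center | $O(m\sqrt n)$ [8]; weighted, $\tilde O(m\sqrt n)$ [11] |
| Helly | median | $\tilde O(m\sqrt n)$ [11] |
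| bipartite Helly | diameter | $\tilde O(m\sqrt n)$ [10] |
| bipartite Helly, (weakly) bridged | center | $O(m\sqrt n)$; weighted, $\tilde O(m\sqrt n)$ [2] |
| CB | center | $\tilde O(m^{3/2})$ [2] |
| $\alpha_1$-metric | center | deterministic $O(m^{1.71})$ [7]; randomized $\tilde O(m^{3/2})$ [2] |

Chalopin, Chepoi, Dragan, Ducoffe and Vaxès [2] identify $m\sqrt n$ as a barrier for their local-search method, and they overcome it for cube-free median graphs. Ducoffe recently gave linear or near-linear center algorithms for several subclasses of bounded hyperbolicity [12, 13].

Dragan, Ducoffe, Habib and Viennot [9] compute the *value* of the radius of a Helly or bipartite Helly graph in near-linear time, together with a lower-bound certificate. That value does not locate a central vertex, and it does not determine the diameter exactly.

### New results

Call a function $f(v)=\sum_x f_x(d(v,x))$ *admissible* if every $f_x:\{0,\dots,n\}\to\mathbb R$ is nondecreasing and convex. Examples are $\sum_x\pi(x)d(v,x)^p$ for $p\ge1$. Arithmetic operations and evaluations of $f_x$ have unit cost. As in the work above, the input is promised to belong to the class.

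**Theorem A.** In a Helly or bipartite Helly graph, each of the following can be computed in $O(m\log^2n)$ time:

1. a weighted center;
2. a minimizer of any admissible function, in particular a weighted median;
3. the diameter.

**Theorem B.** A weighted center of a CB-graph can be computed in $O(m\log^2n)$ time.

These algorithms always return a correct answer. Their time bounds hold in expectation and with high probability.

**Theorem C.** A central vertex of a $\delta$-hyperbolic CB-graph can be computed deterministically in $O((\delta+1)m)$ time. A central vertex of an $\alpha_1$-metric graph can be computed deterministically in $O(m)$ time.

Theorem C contains the main theorem of [12], which treats $\frac12$-hyperbolic graphs. Convexity of balls cannot be dropped, since the problem is conditionally quadratic on $1$-hyperbolic graphs [12].

### Method

We start from the key idea of Ducoffe's algorithm [12], which develops that of Chepoi and Dragan [4]. At a well-chosen clique, every distant vertex is replaced by a nearby *outergate*, so that one linear-time sweep evaluates the whole clique. The neighbourhood of the clique is then searched through a constant number of further cliques.

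In [12], hyperbolicity is used both to choose the clique and to control its neighbourhood. We remove both uses.

To choose where to look, we use binary search in graphs, due to Emamjomeh-Zadeh, Kempe and Singhal [15], with sampled medians as in [6]. That method needs an oracle pointing towards the target. We show that outergates implement such an oracle (Lemmas 4 and 8). To control the neighbourhood, we prove that the neighbourhood of a clique can be searched in linear time in every CB-graph (Proposition 11).

## 2. Two general tools

Write $u\sim v$ if $u$ and $v$ are adjacent, and $u\simeq v$ if they are adjacent or equal. Let $B_r(x)$ be the ball of radius $r$ about $x$. Let $N(\cdot)$ and $N[\cdot]$ denote open and closed neighbourhoods. Put
$$S_i(q,x)=\{z: d(q,z)=i,\ d(z,x)=d(q,x)-i\},\qquad W(v,q)=\{y:d(v,y)<d(q,y)\}.$$

**Lemma 1 (after [6, 15]).** Given a nonempty set $R\subseteq V$, one can draw in $O(m\log n)$ time a vertex $q$, the *pivot*, with the following property. With probability at least $1/2$, every $v\in B_2(q)$ satisfies $|R\cap W(v,q)|\le\frac34|R|$.

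*Proof.* Draw $s=\lceil216\ln n\rceil$ independent uniform samples $y_1,\dots,y_s$ from $R$. Run a breadth-first search (BFS) from each, and let $q$ minimize $\sum_i d(q,y_i)$ over $V$.

Let $v\in B_2(q)$, and let $\alpha$ be the fraction of samples in $W(v,q)$. Moving from $q$ to $v$ increases the average distance to the samples by at most $-\alpha+2(1-\alpha)$. By the choice of $q$, this gives $\alpha\le2/3$.

For a fixed set, Hoeffding's inequality shows that its fraction of $R$ exceeds its fraction of the samples by more than $1/12$ with probability at most $e^{-s/72}\le n^{-3}$. Take a union bound over the at most $n^2$ sets $W(v,q)$. ∎

A **search** starts with $R=V$. Each round draws a pivot $q$. It then either halts, or chooses some $v\in B_2(q)$ and replaces $R$ by $R\cap W(v,q)$. The search also ends when $R$ is empty.

Whatever happened earlier, each round halts or multiplies $|R|$ by at most $3/4$ with probability at least $1/2$. So a search has $O(\log n)$ rounds, in expectation and with high probability.

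**Lemma 2 (the sweep of [4]).** Let $A\subseteq V$ be nonempty, and give a score to each vertex at distance $i$ from $A$. In $O(m)$ time one can find, for every $x$ with $d(x,A)\ge i$, a vertex of maximum score in
$$\{z:d(z,A)=i,\ d(z,x)=d(x,A)-i\}.$$

*Proof.* If $d(x,A)=i$, the set is $\{x\}$. Otherwise it is the union of the sets belonging to the neighbours of $x$ that are closer to $A$. Process the vertices in BFS order. ∎

## 3. Helly and bipartite Helly graphs

We treat the two classes together. Put $\Gamma(q)=N[q]$ in the Helly case and $\Gamma(q)=N(q)$ in the bipartite case. We use the Helly property in the following form.

**(H)** Let $(x_j,r_j)$ be pairs of vertices and integers with $r_i+r_j\ge d(x_i,x_j)$ for all $i,j$, including $i=j$. In the bipartite case, assume also that $r_i+r_j\equiv d(x_i,x_j)\pmod2$. Then some vertex $z$ has $d(z,x_j)\le r_j$ for all $j$. In the bipartite case, $z$ can be chosen so that also $d(z,x_j)\equiv r_j\pmod 2$ for all $j$.

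In the bipartite case, the conditions on $z$ for a single $j$ define a half-ball. Two of these half-balls meet because there is a walk of length exactly $r_i+r_j$ from $x_i$ to $x_j$.

### 3.1 Evaluating a neighbourhood

Let $k=d(q,x)$. The ball $B_t(x)$ contains all of $\Gamma(q)$ if $t>k$, and none of it if $t<k-1$. The two remaining radii are handled by outergates. For Helly graphs, this is essentially the gate and pseudo-gate construction of [11].

**Lemma 3.** Fix $q$. In $O(m)$ total time one can specify, for each $x$ and each nonnegative $t\in\{d(q,x)-1,d(q,x)\}$, a set $A(x,t)$ of the form $\{z\}$ or $N[z]$ such that
$$A(x,t)\cap\Gamma(q)=B_t(x)\cap\Gamma(q).$$
Consequently, for arbitrary functions $f_x$, the values $\sum_xf_x(d(v,x))$ for all $v\in\Gamma(q)$ can be computed in $O(m)$ time.

*Proof.* Let $k=d(q,x)$. For $t=0$, take $\{x\}$. In the bipartite case with $t=k\ge1$, parity allows us to take $A(x,k)=A(x,k-1)$.

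In the remaining cases put $T=B_t(x)\cap\Gamma(q)$ and $i=k-t+1\in\{1,2\}$. Apply (H) to $(x,t-1)$ and the pairs $(u,1)$ for $u\in T$. This gives a vertex $z$ with $T\subseteq N[z]$ and $d(z,x)\le t-1=k-i$. The set $T$ is nonempty, and it contains $q$ when $i=1$. Hence $z\in S_i(q,x)$.

Every $z'\in S_i(q,x)$ satisfies $N[z']\cap\Gamma(q)\subseteq T$. So we may take $A(x,t)=N[z']$ for any $z'\in S_i(q,x)$ maximizing $|N[z']\cap\Gamma(q)|$. Lemma 2 finds these vertices.

Finally, for $v\in\Gamma(q)$,
$$f_x(d(v,x))=f_x(k+1)-\sum_{t\in\{k-1,k\},\ t\ge0}\bigl(f_x(t+1)-f_x(t)\bigr)\,\mathbf 1[v\in A(x,t)].$$
Add up the coefficients of each set $\{z\}$ and each set $N[z]$, and then scan each of these sets once. ∎

### 3.2 A best neighbour points to an optimum

For a search, we need a neighbour that is closer to an optimum, which is more than having a smaller value. The next lemma shows that a *best* neighbour has this property. It is analogous to the geodesic property of steepest descent for L-convex functions [16, 17].

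**Lemma 4.** Let $f$ be admissible with a unique minimizer $c$. If $q\ne c$ and $v$ minimizes $f$ on $\Gamma(q)$, then $c\in W(v,q)$.

*Proof.* Let $k=d(q,c)\ge1$. Put $a(x)=d(v,x)$, $b(x)=d(c,x)$ and $\Delta=b-a$. Define
$$\varphi(t)=\max\{-(k-1),\min\{t,k-1\}\},\qquad\psi(t)=t-\varphi(t),$$
$$a'(x)=a(x)+\psi(\Delta(x)),\qquad b'(x)=a(x)+\varphi(\Delta(x)).$$
Then $a'+b'=a+b$.

Both $\varphi$ and $\psi$ are odd and nondecreasing. Hence $\varphi(s)+\varphi(t)$ and $\psi(s)+\psi(t)$ are both nonnegative if $s+t\ge0$, and both nonpositive if $s+t\le0$. They add up to $s+t$, so each lies between $0$ and $s+t$.

It follows that $a'(x)+a'(y)$ and $b'(x)+b'(y)$ both lie between $a(x)+a(y)$ and $b(x)+b(y)$. In particular, both are at least $d(x,y)$. Taking $y=x$ shows that $a'(x)$ and $b'(x)$ lie between $a(x)$ and $b(x)$.

In the bipartite case, $\Delta(x)\equiv d(v,c)\equiv k-1\pmod2$. Thus $a'\equiv a$ and $b'\equiv b\pmod2$, and the parity hypothesis of (H) holds for $a'$ and for $b'$.

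By (H), there are vertices $v'$ and $c'$ with $d(v',x)\le a'(x)$ and $d(c',x)\le b'(x)$ for all $x$. Monotonicity and convexity of the $f_x$ give
$$f(v')+f(c')\le\sum_x\bigl(f_x(a'(x))+f_x(b'(x))\bigr)\le f(v)+f(c).$$

We have $b(q)=k$ and $a(q)\in\{0,1\}$, and in both cases $a'(q)=1$. So $v'\in\Gamma(q)$, using the parity conclusion of (H) in the bipartite case. Therefore $f(v')\ge f(v)$, which forces $f(c')\le f(c)$ and hence $c'=c$. Finally,
$$d(v,c)\le b'(v)=\varphi(\Delta(v))\le k-1.\qquad∎$$

### 3.3 Proof of Theorem A, parts 1 and 2

We first construct an admissible function that breaks all ties and also encodes the center problem.

Order the pairs $(x,t)$, for $x\in V$ and $0\le t<n$, lexicographically by the key $(\pi(x)(t+1),\,t,\,x)$. Let $\operatorname{rk}(x,t)$ be the rank in this order. Put
$$F(v)=\sum_x\ \sum_{0\le t<d(v,x)}2^{\operatorname{rk}(x,t)}.$$
Thus bit $\operatorname{rk}(x,t)$ of $F(v)$ is $1$ exactly when $v\notin B_t(x)$. The function $F$ has three properties.

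- It is admissible, because $\operatorname{rk}(x,t)$ increases with $t$.
- It is injective, because the bits of the pairs $(x,0)$ identify $v$.
- Its minimizer is a weighted center, because the key of the leading bit of $F(v)$ has first coordinate $r_\pi(v)$.

For part 1, take $f=0$. For part 2, let $f$ be the given function and choose $\pi$ arbitrarily. For small enough $\varepsilon>0$, the function $\Phi=f+\varepsilon F$ orders the vertices lexicographically by $(f,F)$. It is admissible and has a unique minimizer $c$, which solves our problem. The algorithm never computes $F$ or $\varepsilon$.

**Minimizing $\Phi$ on $\Gamma(q)$.** Use Lemma 3 to find the set $P$ of minimizers of $f$ on $\Gamma(q)$. Only the bits of the at most $2n$ pairs in Lemma 3 can vary on $\Gamma(q)$. Process these pairs in decreasing order of key, replacing $P$ by $P\cap A(x,t)$ whenever this intersection is nonempty. This leaves exactly the minimizer of $\Phi$.

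Once a set $\{z\}$ or $N[z]$ has been processed, $P$ remains either contained in it or disjoint from it. Later occurrences of that set can therefore be skipped. Representing $P$ by time stamps, we process a set in time proportional to its size. The total time is $O(m+n\log n)$.

**The search.** At each pivot $q$, let $v$ minimize $\Phi$ on $\Gamma(q)$, and replace $R$ by $R\cap W(v,q)$. Continue until $R$ is empty.

By Lemma 4, the vertex $c$ leaves $R$ only in a round whose pivot is $c$. So $c$ is one of the pivots. Evaluate $r_\pi$ or $f$ at every pivot by BFS, and return the best pivot. There are $O(\log n)$ rounds, each taking $O(m\log n)$ time. ∎

### 3.4 Proof of Theorem A, part 3

**Helly graphs.** Compute a central vertex $c$ and the radius $r\ge1$. The diameter is at most $2r$. It is at least $2r-1$, since otherwise (H) would apply to the pairs $(x,r-1)$ for $x\in V$.

Using Lemma 3 with $f_x(t)=\mathbf 1[t>r]$, compute
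$$Q=\{v\in N[c]:\operatorname{ecc}(v)\le r\}.$$
For every vertex $y$,
$$\operatorname{ecc}(y)\le2r-1\iff d(y,Q)\le r-1.$$
The backward implication is the triangle inequality. For the forward implication, apply (H) to $(y,r-1)$, $(c,1)$ and all pairs $(x,r)$. One BFS from $Q$ therefore determines the diameter.

**Bipartite Helly graphs.** Let $V_0,V_1$ be the colour classes. Put $e_i(v)=\max_{x\in V_i}d(v,x)$ and $t_i=\min_ve_i(v)$. Part 1, with weights $0$ and $1$, gives each $t_i$ and a vertex attaining it. The largest distance within $V_i$ is even, so by (H) it equals $2t_i$.

Assume that $t:=t_1\ge t_0$, and let $e_1(c)=t$. If $t=0$, then $G$ is a single edge, so let $t\ge1$. Every vertex of $V_0$ has a neighbour in $V_1$. Hence $e_0(c)\le t+1$, and the diameter is $2t$ or $2t+1$. It is $2t$ exactly when $e_0(y)\le2t-1$ for all $y\in V_1$.

Compute $Q=\{v\in N(c):e_0(v)\le t\}$ by Lemma 3. For $y\in V_1$,
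$$e_0(y)\le2t-1\iff d(y,Q)\le t-1.$$
Again the backward implication is immediate. For the forward implication, apply (H) to $(y,t-1)$, $(c,1)$ and the pairs $(x,t)$ for $x\in V_0$. The parity hypothesis holds because all distances from $c$ to $V_1$ have the parity of $t$. One BFS from $Q$ finishes the computation. ∎

## 4. Graphs with convex balls

Throughout this section, $G$ is a CB-graph. We use three consequences of convexity.

**(C1)** If two distinct nonadjacent vertices lie in a ball, then so do all their common neighbours. Hence each $S_1(q,x)$ is a clique, and the common neighbours of two distinct nonadjacent vertices form a clique.

**(C2)** If $u\in S_1(q,x)$ and $d(y,x)<d(q,x)$, then $d(u,y)\le d(q,y)$. Otherwise $q$ would lie on a shortest path between $u$ and $y$, which both belong to $B_{d(q,x)-1}(x)$.

**(C3)** If $K$ is a clique and $u\sim w$, then $N[u]\cap K$ and $N[w]\cap K$ are nested. Otherwise there would be an induced $4$-cycle, contrary to (C1).

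### 4.1 Outergates

Lemmas 5–7 are variants of known properties of CB-graphs [2, 3]. We include proofs for completeness.

Say that $x$ **splits** an edge $pq$ if $d(p,x)=d(q,x)$ and $S_1(p,x)\cap S_1(q,x)=\emptyset$. For example, each edge of a $5$-cycle is split by the opposite vertex.

**Lemma 5.** If $x$ splits $pq$, then $d(p,x)\ge2$, no edge joins $S_1(p,x)$ to $S_1(q,x)$, and $S_2(p,x)=S_2(q,x)$.

*Proof.* The first assertion is clear. The second is (C3) with $K=\{p,q\}$.

For the third, let $p=p_0,\dots,p_k=x$ be any shortest path. By symmetry, it suffices to show that $d(q,p_2)=2$. We have $d(q,p_j)\in\{j,j+1\}$ for all $j$. Let $i$ be least with $d(q,p_i)=i$. It exists because $d(q,x)=k$, and $i\ge2$ because the edge is split.

Suppose that $i\ge3$, and take $w\in S_1(q,p_i)\subseteq S_1(q,x)$. The ball $B_{i-1}(w)$ contains $p_0$ and $p_i$, so it contains $p_{i-1}$. Since $d(q,p_{i-1})=i$, both $w$ and $p$ lie in the clique $S_1(q,p_{i-1})$. Thus $w\in S_1(p,x)$, a contradiction. ∎

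**Lemma 6.** Let $K$ be a clique whose vertices all have distance $k\ge1$ from $x$. For $v,v'\in K$, write $v\equiv v'$ if $S_1(v,x)\cap S_1(v',x)\ne\emptyset$. Let $\gamma(v)$ be a vertex of $S_1(v,x)$ with the most neighbours in $K$. Then $\equiv$ is an equivalence relation, the class of $v$ is $N(\gamma(v))\cap K$, and
$$S_1(v',x)\subseteq N[\gamma(v)]\quad\text{for all }v'\equiv v.$$

*Proof.* The sets $N(u)\cap K$, for $u\in S_1(v,x)$, form a chain by (C1) and (C3). Their union is $\{v':v'\equiv v\}$, so this set equals $N(\gamma(v))\cap K$. Thus $\gamma(v)$ lies in the clique $S_1(v',x)$ for every $v'\equiv v$. This gives both transitivity and the inclusion. ∎

For $d(q,x)\ge2$, an **outergate of $(q,x)$** is a vertex of $S_2(q,x)$ adjacent to every vertex of $S_1(q,x)$.

**Lemma 7.** If $k=d(q,x)\ge2$, then $(q,x)$ has an outergate. Every outergate $g$ has the following properties.

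(a) $g\simeq z$ for all $z\in S_2(q,x)$.

(b) If $p\sim q$ and $d(p,x)\le k$, then $g$ lies on a shortest path from $p$ to $x$.

*Proof.* Let $K=S_1(q,x)$. Suppose that $x$ splits an edge $vv'$ of $K$. By Lemma 5, any $z\in S_2(v,x)$ has distinct nonadjacent neighbours $u\in S_1(v,x)$ and $u'\in S_1(v',x)$. Both lie in $B_2(q)$, whereas $d(z,q)=3$. This contradicts (C1). So $K$ is a single class in Lemma 6, and $\gamma(v)$ is an outergate.

For (a), the vertex $z$ has a neighbour $u\in K$, and both $z$ and $g$ lie in the clique $S_1(u,x)$.

For (b), if $d(p,x)=k-1$, then $p\in K$ and $g\in S_1(p,x)$. Now let $d(p,x)=k$. If $x$ does not split $pq$, then $p$ has a neighbour in $K$, so $g\in S_2(p,x)$. If $x$ splits $pq$, Lemma 5 gives the same conclusion. ∎

Define
$$L(q,x)=\{z\in S_2(q,x): z\simeq z'\text{ for all }z'\in S_2(q,x)\}.$$
This is a clique containing every outergate of $(q,x)$. Both $L(q,x)$ and an outergate can be computed in $O(m)$ time.

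Now fix radii $\rho:V\to\mathbb Z_{\ge0}$. A vertex $v$ **violates** $x$ if $d(v,x)>\rho(x)$. It is **feasible** if it violates no vertex. Let $C$ be the set of feasible vertices.

Part (a) of the next lemma supplies the direction for the search. Part (b) is a form of the $G^2$-unimodality proved in [2].

**Lemma 8.**

(a) If $k=d(q,x)\ge2$ and $g$ is an outergate of $(q,x)$, then $B_{k-2}(x)\subseteq W(g,q)$.

(b) If $C\ne\emptyset$ and $d(q,x)\le\rho(x)+1$ for all $x$, then $C\cap B_2(q)\ne\emptyset$.

*Proof.* (a) Let $y\in B_{k-2}(x)$ and $p\in S_1(q,y)$. Convexity of $B_k(x)$ gives $d(p,x)\le k$. By Lemma 7(b), some shortest path from $p$ to $x$ passes through $g$. Each step of this path before it reaches $g$ starts at a vertex farther from $x$ than $y$ is. By (C2), no such step increases the distance to $y$. Hence $d(g,y)\le d(p,y)<d(q,y)$.

(b) Take $y\in C$. We may assume that $d(q,y)>2$. We show that an outergate $g$ of $(q,y)$ is feasible.

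Fix $x$. If $q$ does not violate $x$, put $p=q$. Otherwise take $p\in S_1(q,x)$, so that $d(p,y)\le d(q,y)$ by (C2). In both cases $p,y\in B_{\rho(x)}(x)$, and $g$ lies on a shortest path from $p$ to $y$. In the second case this is Lemma 7(b). By convexity, $g$ does not violate $x$. ∎

### 4.2 Searching a ball of radius two in linear time

To **test** a set $A$ means either to return a feasible vertex, not necessarily in $A$, or to report correctly that $A\cap C=\emptyset$. Each procedure below stops as soon as it finds a feasible vertex.

The next lemma is the shadow computation of [12], which rests on results of [2].

**Lemma 9.** Given a clique $K$, one can compute in $O(m)$ total time how many vertices each $v\in K$ violates. Consequently, $N[q]$ can be tested in $O(m)$ time for any $q$.

*Proof.* Let $P_x$ be the set of vertices of $K$ nearest to $x$. A vertex $v\in K$ violates $x$ exactly when either $\rho(x)<d(x,K)$, or $\rho(x)=d(x,K)$ and $v\notin P_x$. For $x\in K$ we have $P_x=\{x\}$. It suffices to describe every other $P_x$ as $K$ or as $N(z)\cap K$ for some vertex $z$. We can then count as in Lemma 3.

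For $x\notin K$, let
$$Z_x=\{z:d(z,K)=1,\ d(z,x)=d(x,K)-1\},$$
so that $P_x=\bigcup_{z\in Z_x}N(z)\cap K$. By Lemma 2, find $z_x\in Z_x$ with the most neighbours in $K$. Fix one such neighbour $a_x$. There are two possibilities.

- If $P_x\ne K$, take $q\in K\setminus P_x$. Then $P_x\subseteq S_1(q,x)$, and an outergate of $(q,x)$ belongs to $Z_x$. Hence $P_x=N(z_x)\cap K$.
- If $P_x=K$, then $N(z_x)\cap K$ is a class of Lemma 6. Each set $N(z)\cap K$ with $z\in Z_x$ lies within a single class.

For $d(x,K)\ge2$, call the neighbours $x'$ of $x$ that are closer to $K$ its *parents*. We have $Z_{x'}\subseteq Z_x$, and $P_x$ is the union of the sets $P_{x'}$. In BFS order, mark $x$ if some parent $x'$ is marked or has $a_{x'}\not\sim z_x$. Vertices at distance $1$ from $K$ are unmarked.

We claim, by induction, that $P_x=K$ if $x$ is marked and $P_x=N(z_x)\cap K$ otherwise. This is clear at distance $1$. A marked parent gives $P_x=K$. A parent with $a_{x'}\not\sim z_x$ excludes the first possibility above, so again $P_x=K$. If $x$ is unmarked, only the second possibility needs checking. There, each $P_{x'}=N(z_{x'})\cap K$ lies within one class and meets the class $N(z_x)\cap K$. So $P_x=N(z_x)\cap K$.

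The $O(m)$ adjacency queries are known before the marking starts. Grouping them by $z_x$ answers them all in $O(m)$ time.

To test $N[q]$, first check $q$. If $q$ violates some $x$, then $C\cap N[q]$ lies in the clique $S_1(q,x)$, which we evaluate as above. ∎

The next lemma is the structural fact that replaces hyperbolicity.

**Lemma 10.** Suppose that $x$ splits $v_1v_2$. For $i=1,2$, let $y_i\in S_1(v_i,x)$ and let $g_i$ be an outergate of $(v_i,x)$. Then $y_1$ and $y_2$ have a common neighbour $h$ with $h\simeq g_1$ and $h\simeq g_2$.

*Proof.* Write $d(v_i,x)=k+1$, $B=B_k(x)$, $U_i=S_1(v_i,x)$ and $Z=S_2(v_1,x)=S_2(v_2,x)$. By Lemma 7(a), $g_i\simeq z$ for all $z\in Z$.

If $g_1\sim y_2$, take $h=g_1$. If $g_2\sim y_1$, take $h=g_2$. Assume that neither holds. Then $g_1\ne g_2$, so $g_1\sim g_2$.

It now suffices to find a common neighbour $h$ of $y_1,y_2$ with $h\simeq g_2$. Indeed, $h$ and $g_1$ are then common neighbours of the nonadjacent vertices $y_1,g_2$, so $h\simeq g_1$ by (C1). Symmetrically, $h\simeq g_1$ would suffice.

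By Lemma 5, $y_1$ and $y_2$ are distinct and nonadjacent. The path $y_1v_1v_2y_2$ leaves $B$, so it is not shortest. Hence $y_1$ and $y_2$ have a common neighbour $b$, and $b\in B$. If $d(b,x)=k-1$, then $b\in Z$ and we take $h=b$. Otherwise $d(b,x)=k$, and we choose $z\in S_1(b,x)$.

*Case 1: $z\in Z$.* If $z$ is adjacent to both $y_1$ and $y_2$, take $h=z$. Otherwise, by symmetry, assume that $z\not\sim y_2$. Then $b$ and $g_2$ are common neighbours of $z$ and $y_2$. So $b\simeq g_2$, and we take $h=b$.

*Case 2: $z\notin Z$.* Then $d(v_i,z)=3$ and $y_i\in S_1(v_i,z)$ for $i=1,2$.

The vertex $z$ splits $v_1v_2$. Indeed, a vertex of $S_1(v_1,z)\cap S_1(v_2,z)$ would be a common neighbour of $y_1$ and $y_2$. It would therefore lie in $B$, and hence in $U_1\cap U_2=\emptyset$.

Let $b'$ be an outergate of $(v_1,z)$. Then $b'\sim y_1$, $b'\simeq b$ and $b'\sim z$. In particular, $b'\in B$. We find two common neighbours of $b'$ and $g_2$.

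- Since $g_2\in Z$, it has a neighbour $u\in U_1$. This $u$ is a common neighbour of the nonadjacent vertices $y_1,g_2$. The path $z\,b\,y_2\,g_2$ has both ends in $B_{k-1}(x)$ but leaves that ball, so $d(z,g_2)\le2$. Thus $y_1,g_2\in B_2(z)$, and (C1) gives $u\in B_2(z)$. Hence $u\in S_1(v_1,z)$, and so $u\sim b'$.
- By Lemma 5, $b'\in S_2(v_2,z)$. So $b'$ has a neighbour $w\in S_1(v_2,z)$, and we choose $w=y_2$ if possible. If this is not possible, then $w$ is a common neighbour of the distinct nonadjacent vertices $b',y_2\in B$. In both cases $w\in B$. Hence $w\in U_2$, and so $w\sim g_2$.

By Lemma 5, $u$ and $w$ are distinct and nonadjacent. Therefore $b'\simeq g_2$. If $b'\sim y_2$, take $h=b'$. Otherwise $b$ and $g_2$ are common neighbours of $b'$ and $y_2$. Then $b\simeq g_2$, and we take $h=b$. ∎

We can now give the counterpart, for all CB-graphs and arbitrary radii, of the `process-clique` procedure of [12].

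**Proposition 11.** For any clique $K$, the set $N[K]$ can be tested in $O(m)$ time.

*Proof.* We first describe a *reduction* of $K$. Using Lemma 9, choose $a\in K$ violating the fewest vertices, and test $N[a]$. If no feasible vertex is found, choose a vertex $x$ violated by $a$, and put
$$K^*=\{v\in K:d(v,x)=\rho(x)+1\}.$$
Then
$$y\notin K\ \text{ and }\ N(y)\cap K\subseteq K^*\qquad\text{for every }y\in C\cap N[K].\tag{$*$}$$
To see this, note that $y\notin N[a]$, so $y\notin K$. Each $p\in N(y)\cap K$ is a common neighbour of $a$ and $y$. By (C1), $p$ violates only vertices that $a$ violates. By the choice of $a$, it violates all of them, including $x$. Since $p\sim y$, we get $p\in K^*$.

By $(*)$,
$$C\cap N[K]\subseteq Y:=\bigcup_{v\in K^*}S_1(v,x).$$
If $K^*$ is empty, we are done. If $K^*$ is a single class of Lemma 6, then $Y\subseteq N[\gamma(v)]$ for any $v\in K^*$, and we test this neighbourhood.

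Suppose that there are at least two classes. By Lemma 5, vertices $v$ in different classes have the same set $S_2(v,x)$. So this set is the same for all $v\in K^*$, and hence so is the clique $L=L(v,x)$. Every vertex of $Y$ is adjacent to an outergate in $L$.

Apply the reduction to $L$, obtaining a vertex $x'$ and a clique $L^*$. By $(*)$ for $L$,
$$C\cap N[K]\subseteq Y':=\{y\in Y:d(y,x')\le\rho(x'),\ N(y)\cap L\subseteq L^*\}.$$
If $Y'$ is empty, we are done. Otherwise choose $y_1\in Y'$, a vertex $v_1\in K^*$ adjacent to $y_1$, and an outergate $g_1$ of $(v_1,x)$. Then $g_1\in N(y_1)\cap L\subseteq L^*$. Let $\gamma$ be the vertex $\gamma(v_1)$ of Lemma 6 for $(K^*,x)$. Let $\gamma'$ be the vertex $\gamma(g_1)$ of Lemma 6 for $(L^*,x')$. We claim that
$$Y'\subseteq N[\gamma]\cup N[\gamma'].$$

Take $y_2\in Y'$, and choose $v_2\in K^*$ and $g_2\in L^*$ in the same way. If $v_2\equiv v_1$ for $(K^*,x)$, then $y_2\in N[\gamma]$.

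Otherwise $x$ splits $v_1v_2$. Let $h$ be given by Lemma 10. The vertices $y_1,y_2$ are distinct, nonadjacent and in $B_{\rho(x')}(x')$, so $h$ is in this ball too. Since $g_1$ and $g_2$ have distance $\rho(x')+1$ from $x'$, we get
$$h\in S_1(g_1,x')\cap S_1(g_2,x').$$
Thus $g_2\equiv g_1$ for $(L^*,x')$, and $y_2\in S_1(g_2,x')\subseteq N[\gamma']$. This proves the claim.

We finish by testing $N[\gamma]$ and $N[\gamma']$. The procedure uses a constant number of BFS runs, scans of the edges and calls to Lemma 9. ∎

**Proposition 12.** For any $q$, the ball $B_2(q)$ can be tested in $O(m)$ time. Hence, if $d(q,x)\le\rho(x)+1$ for all $x$, one can find a feasible vertex or conclude that $C=\emptyset$ in $O(m)$ time.

*Proof.* If $q$ is feasible, return it. Otherwise let $q$ violate $x$, and put $k=d(q,x)$ and $K=S_1(q,x)$. We show that
$$C\cap B_2(q)\subseteq N[K]\cup N[L(q,x)],$$
where the second set is omitted if $k=1$. Two calls to Proposition 11 then suffice.

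Let $y\in C\cap B_2(q)$, so that $d(y,x)\le k-1$. If $y\sim q$, then $y\in K$. Otherwise let $p$ be a common neighbour of $q$ and $y$. If $p\in K$, then $y\in N[K]$.

In the remaining case, $d(p,x)=k$ and $y\in S_1(p,x)$. If $x$ does not split $pq$, then the clique $S_1(p,x)$ meets $K$, so $y\in N[K]$. If $x$ splits $pq$, then $k\ge2$ and $L(q,x)=L(p,x)$ by Lemma 5. This clique contains an outergate of $(p,x)$, which is adjacent to $y$.

The last assertion follows from Lemma 8(b). ∎

### 4.3 Proof of Theorem B

For $\lambda\ge0$, let $\rho_\lambda(x)$ be the largest $t\in\{0,\dots,n\}$ with $\pi(x)t\le\lambda$. These radii can be computed in $O(n\log n)$ time. Their feasible set is $\{v:r_\pi(v)\le\lambda\}$. Let $\lambda^*=\min_v r_\pi(v)$.

Run a search. At a pivot $q$, compute
$$\lambda_q=\max_{x\ne q}\pi(x)\bigl(d(q,x)-1\bigr).$$
For every $\lambda\ge\lambda_q$ we have $d(q,x)\le\rho_\lambda(x)+1$ for all $x$. For each such $\lambda$, Proposition 12 therefore either finds a vertex with $r_\pi\le\lambda$ or shows that $\lambda^*>\lambda$. Apply it with $\lambda=\lambda_q$.

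*Suppose that no vertex is found.* Then $\lambda^*>\lambda_q$. By Lemma 8(b) for the radii $\rho_{\lambda^*}$, some weighted center lies in $B_2(q)$. So $\lambda^*$ is one of the at most $5n$ numbers
$$\pi(x)\bigl(d(q,x)+j\bigr),\qquad x\in V,\ j\in\{-2,\dots,2\}.$$
Sort those exceeding $\lambda_q$, and find $\lambda^*$ by binary search with Proposition 12. Return the corresponding vertex and halt. This case occurs at most once and costs $O(m\log^2n)$.

*Suppose that a vertex is found.* Record it. If $\lambda_q=0$, return it and halt. Otherwise let $x$ attain $\lambda_q$, so that $d(q,x)\ge2$. Let $g$ be an outergate of $(q,x)$, and replace $R$ by $R\cap W(g,q)$. Every $y$ with $r_\pi(y)<\lambda_q$ satisfies $d(y,x)\le d(q,x)-2$. By Lemma 8(a), this round removes no such vertex from $R$.

If $R$ becomes empty, return the best recorded vertex. To see that it is optimal, consider a round in which some weighted center left $R$. In that round $\lambda_q\le\lambda^*$, so the recorded vertex was a weighted center.

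Apart from the final binary search, there are $O(\log n)$ rounds of $O(m\log n)$ time each. ∎

### 4.4 Proof of Theorem C

Given a vertex $q$, apply Proposition 12 with $\rho\equiv\operatorname{ecc}(q)-1$. In deterministic $O(m)$ time, this either finds a vertex of smaller eccentricity or proves that $q$ is central.

In a $\delta$-hyperbolic graph, a vertex of eccentricity at most $\operatorname{rad}(G)+O(\delta+1)$ can be found in $O(m)$ time [5]. Starting there, $O(\delta+1)$ steps suffice.

An $\alpha_1$-metric graph has convex balls, and a vertex of eccentricity at most $\operatorname{rad}(G)+O(1)$ can be found in it in $O(m)$ time (see [7] for both facts). So a constant number of steps suffice. ∎

## 5. What remains open

The algorithms of Theorems A and B use randomness only in Lemma 1, and we do not know how to remove it. The deterministic $O(m\sqrt n)$ algorithm of [8] computes *all* eccentricities of a Helly graph, and we do not improve the bound for that task. A diameter analogue of Theorem B is unlikely, since under the Strong Exponential Time Hypothesis the diameter needs essentially quadratic time already on chordal graphs (see [7]).
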